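\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Que}[subsection]{Question}
\newtheorem{Paragraph}[subsection]{}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Aut}{\mathrm{Aut}^c}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}

\begin{center}
{\bf A characterization of toric hyperk\"{a}hler varieties by finite symmetry groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Namikawa proved that a $2n$-dimensional conical symplectic variety with a projective symplectic resolution is toric hyperk\"{a}hler if it carries a compatible effective Hamiltonian action of an $n$-dimensional torus. We show that the torus can be replaced by the finite group $(\bZ/m)^n$ for any $m \ge 5$, provided that this group fixes a point on some resolution. The proviso is automatic when $m$ is a prime greater than $2n$. In fact the finite action extends to a torus action, which is false for $m = 2, 3, 4$. The main step is to prove that every symplectic reflection of order at least $5$ of such a variety lies in a Hamiltonian $\bC^*$-action.
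\vspace{0.3cm}
\end{abstract}

\begin{center}
{\bf Introduction}.
\end{center}

Delzant \cite{Del} showed that a toric manifold can be recognized from the Hamiltonian action of a torus of half its dimension, and Namikawa \cite{Na3} found a holomorphic counterpart of this fact. We show here that in the holomorphic setting the torus need not be given in advance. A finite group is enough to force its existence.

Let $(X, \omega)$ be a conical symplectic variety of dimension $2n > 0$. Thus $X = \mathrm{Spec}\, R$ has symplectic singularities \cite{Be}, the ring $R = \oplus_{i \ge 0}R_i$ is graded with $R_0 = \bC$, and $\omega$ is homogeneous of some weight $l > 0$. We write $\Aut(X)$ for the linear algebraic group of automorphisms which preserve $\omega$ and commute with the conical $\bC^*$-action. Any torus in $\Aut(X)$ acts in a Hamiltonian way, because it preserves the primitive $l^{-1} e \rfloor \omega$ of $\omega$, where $e$ is the Euler vector field. Such a torus has dimension at most $n$.

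The bound is attained by the {\em toric hyperk\"{a}hler varieties} \cite{BD}. Start from an exact sequence
$$0 \to \bZ^n \stackrel{B}\to \bZ^N \stackrel{A}\to \bZ^{N-n} \to 0$$
in which $B$ has no zero row. It defines a subtorus $T^{N-n} \subset T^N$, and $Y(A,0)$ is the affine Hamiltonian reduction of $T^*\bC^N$ by this subtorus at level $0$. The quotient $T^n = T^N/T^{N-n}$ acts on $Y(A,0)$. Namikawa's theorem [\cite{Na3}, Theorem 5.8] reads as follows.

\vspace{0.2cm}
(N) {\em If $X$ has a projective symplectic resolution and $\Aut(X)$ contains an $n$-dimensional torus $T^n$, then there is a $T^n$-equivariant analytic isomorphism $(X, \omega) \cong (Y(A,0), \omega_{Y(A,0)})$, with $A$ unimodular, which matches the moment maps and the centers.}
\vspace{0.2cm}

The conclusion of (N) has since been strengthened. For $l = 2$, the isomorphism can be made algebraic and, after a change of the conical action, $\bC^*$-equivariant; see \cite{Na4}, where an independent announcement by Hubbard is also recorded. Xu and Zhuang \cite{XZ} proved that formally isomorphic conical symplectic varieties are algebraically isomorphic, so that $X \cong Y(A,0)$ algebraically for every $l$. These characterizations start from an $n$-dimensional torus, as do the conjecture of Arbo and Proudfoot \cite{AP} and the metric characterization of Bielawski \cite{B}. Our main result weakens this hypothesis.

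\vspace{0.2cm}
{\bf Theorem \ref{main}.} {\em Suppose that $X$ has a projective symplectic resolution, and let $G \subset \Aut(X)$ be a subgroup isomorphic to $(\bZ/m)^n$ with $m \ge 5$. Assume one of the following.

(a) $G$ fixes a point on some $G$-equivariant resolution of $X$, not necessarily a symplectic one.

(b) $m$ is a prime and $m > 2n$.

(c) $m$ is a prime, $(m-1)(m-2) > n$, and the $G$-action lifts to a projective symplectic resolution.

Then $G$ is the $m$-torsion subgroup of an $n$-dimensional torus $T^n \subset \Aut(X)$. In particular, $X$ is a toric hyperk\"{a}hler variety $Y(A,0)$ with $A$ unimodular, as in {\rm (N)}.}
\vspace{0.2cm}

Condition (a) is also necessary, by the Borel fixed point theorem. In particular, the hypothesis of (N) implies ours with $m = 5$. The bound $m \ge 5$ does not depend on $n$, and it is sharp for every $n$ (Remark \ref{sharp}). With none of (a), (b), (c) assumed, $X$ is still toric hyperk\"{a}hler unless $m$ divides an explicit integer depending only on $n$ (Corollary \ref{allm}). There is also a version for germs, in which no $\bC^*$-action is assumed (Corollary \ref{local}). We do not know whether (a) is automatic for every $m \ge 5$, or whether the symplectic resolution can be dispensed with (Question \ref{question}).

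The idea that a large finite abelian group of full rank should force toric geometry appears in the work of Moraga \cite{Mo} on Fano type varieties and klt singularities. There the group must be large in terms of the dimension, and the conclusion holds up to degeneration and log crepant equivalence. Theorem \ref{main} has an absolute threshold and produces a torus action on $X$ itself. It rests on the following statement about a single automorphism, which is the cyclic case of Theorem \ref{reflection}.

\vspace{0.2cm}
{\bf Theorem.} {\em Suppose that $X$ has a projective symplectic resolution. Let $a \in \Aut(X)$ have finite order $m \ge 5$, and let $W$ be an irreducible component of its fixed locus, of codimension $2$. Then $a$ lies in a $1$-dimensional torus of $\Aut(X)$ which fixes $W$ pointwise.}
\vspace{0.2cm}

Let us outline the proofs. The quotient $Y = X/\langle a \rangle$ has a Klein singularity $xy = z^k$ along the image of $W$. If the required torus exists, then its moment map is a global function which agrees with $z$ modulo $(x, y, z^2)$. We construct such a function directly. Suppose first that $a$ lifts to a symplectic resolution. Then some crepant model of $Y$ contains a chain of $\bP^1$-bundles $E_1, ..., E_{m-1}$, and $z$ trivializes $\cO(-\sum E_j)$ on the inner members of the chain. We want to extend this section by a vanishing theorem, but the line bundle need not be nef over $Y$. The key observation is that it can be made nef by a minimal model program which never touches the inner members. This comes from Kaledin's theorem \cite{Ka} that the normalized closure of a symplectic leaf is again symplectic (\S 1). The section then extends by the usual tie-breaking argument with Nadel's vanishing theorem (\S 2).

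If $a$ does not lift, we show that the construction still works outside a subset of codimension $\ge 5$, and that such a subset is harmless (\S 2, \S 3). In \S 4 we prove that (b) and (c) each imply (a). In \S 5 we find enough reflections in $G$ by induction on $n$. To pass from germs to cones we use the solution of Kaledin's conjecture in the preprint \cite{XZ}. This is not needed when $G$ acts on a symplectic resolution (Remark \ref{direct}).
\vspace{0.3cm}

\section{} In this section $Y$ is a symplectic variety of dimension $2n$. A {\em crepant model} of $Y$ is a normal variety $V$ with a projective birational crepant morphism $V \to Y$. It is again a symplectic variety. After recalling some known facts, we prove in Lemma \ref{untouched} that certain strata of $V$ cannot be touched by a flop or a divisorial contraction.

\begin{Paragraph}\label{facts} {\rm {\bf Symplectic leaves}.

(i) Symplectic singularities are canonical. A quotient of $Y$ by a finite group preserving $\omega$ is a symplectic variety \cite{Be}.

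(ii) $Y$ has finitely many symplectic leaves, and the normalization of the closure of each leaf is a symplectic variety [\cite{Ka}, Theorems 2.3 and 2.5].

(iii) Outside a closed subset of codimension $\ge 4$, $Y$ is locally analytically $\bC^2/\Gamma \times \bC^{2n-2}$ with its standard form, where $\Gamma \subset SL(2, \bC)$ is finite (cf. [\cite{Na2}, Lemma 1.3]). Over such a chart, any crepant model is the product of $\bC^{2n-2}$ and a surface obtained from the minimal resolution of $\bC^2/\Gamma$ by contracting some exceptional curves. If $Y$ is terminal, then $\Sing(Y)$ has codimension $\ge 4$.

(iv) Let $V$ be a crepant model and let $P \subset V$ be an irreducible subvariety meeting $V_{reg}$. Then $\omega\vert_P$ is generically the pull-back of a $2$-form on the image of $P$ in $Y$ [\cite{Ka}, Lemma 2.9]. So the dimension of this image is at least the generic rank of $\omega\vert_P$.}
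\end{Paragraph}

\begin{Lem}\label{codim}
If $Q \subset Y$ is a closed subset of codimension $\ge 5$, then its inverse image in any crepant model $V$ has codimension $\ge 3$.
\end{Lem}

{\em Proof}. By \cite{BCHM} we may replace $V$ by a terminal crepant model of $V$. An irreducible subvariety $P \subset V$ of codimension $2$ then meets $V_{reg}$, and $\omega\vert_P$ has rank $\ge 2n - 4$. By \ref{facts}, (iv), $P$ does not map into $Q$. $\square$
\vspace{0.2cm}

For $m \ge 2$, a {\em closed $A_{m-1}$-stratum} of $V$ means a connected component $\Sigma$ of $\Sing(V)$ such that $V$ is analytically isomorphic to $\{xy = z^m\} \times \bC^{2n-2}$ at every point of $\Sigma$. It is a smooth symplectic variety.

\begin{Lem}\label{untouched}
Let $V$ be a $\bQ$-factorial crepant model of $Y$ with a closed $A_{m-1}$-stratum $\Sigma$, and let $D$ be a divisor on $V$. Let $\phi: V \to V'$ be the contraction over $Y$ of an extremal ray on which $D$ is positive. If $\phi\vert_{\Sigma}$ is finite and $\Sigma \not\subset \Exc(\phi)$, then $\Sigma \cap \Exc(\phi) = \emptyset$.
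\end{Lem}

{\em Proof}. Let $V^+ \to V'$ be the flop of $\phi$ if $\phi$ is small, and put $V^+ = V'$ otherwise. Both $V'$ and $V^+$ are crepant models of $Y$. If $D^+$ denotes the push-forward of $D$ to $V^+$, then $-D^+$ is ample over $V'$.

The image $\Sigma' = \phi(\Sigma)$ is the closure of a leaf of $V'$ of codimension $2$, and $\Sigma$ is its normalization. Since $\phi$ is an isomorphism over a general point of $\Sigma'$, the product structure in \ref{facts}, (iii) shows that $\Sigma' \cap \phi(\Exc(\phi))$ has codimension $\ge 4$ in $V'$. As $\phi\vert_{\Sigma}$ is finite, we get
\begin{equation}\label{two}
\mathrm{Codim}_{\Sigma}(\Sigma \cap \Exc(\phi)) \ge 2.
\end{equation}

Let $\Sigma^+$ be the normalization of the strict transform of $\Sigma$ in $V^+$. It is a symplectic variety by \ref{facts}, (ii), and the projective birational morphism $\Sigma^+ \to \Sigma$ respects the symplectic forms. Its Jacobian therefore does not vanish on $\Sigma^+_{reg}$, so it contracts no divisor. Since $\Sigma$ is smooth, this morphism is an isomorphism. Thus the rational map $V \dashrightarrow V^+$ restricts to a morphism on $\Sigma$.

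Let $Z$ be the normalized graph of $V \dashrightarrow V^+$, with projections $p$ to $V$ and $q$ to $V^+$. By what we have just seen, the strict transform of $\Sigma$ in $Z$ is finite and birational over $\Sigma$, hence isomorphic to $\Sigma$. Put $\Theta = q^*D^+ - p^*D$. This $\bQ$-Cartier divisor is exceptional over $V'$, and $-\Theta$ is ample over $V'$. By the negativity lemma [\cite{KM}, Lemma 3.39], $\Theta$ is effective. It contains every curve contracted by $Z \to V'$, so its support is exactly $p^{-1}(\Exc(\phi))$. Hence $\Sigma \cap \Exc(\phi)$ is the support of an effective $\bQ$-Cartier divisor on $\Sigma$. By (\ref{two}) it is empty. $\square$

\section{} In this section $Y$ is an affine symplectic variety of dimension $2n$, and $\Sigma \subset Y$ is the closure of a leaf of codimension $2$ and of type $A_{k-1}$ with $k \ge 4$. We give two criteria, Propositions \ref{extension} and \ref{hartogs}, for the local coordinate $z$ along $\Sigma$ to come from a function on $Y$. No $\bC^*$-action is needed here.

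\begin{Paragraph}\label{oriented} {\rm {\bf Oriented leaves}.

At a general point of $\Sigma$ we write $Y$ as $\{xy = z^k\} \times \bC^{2n-2}$ with
$$\omega = dz \wedge \frac{dx}{x} + \omega_{st}.$$
Let $I = (x, y, z)$ be the ideal of $\Sigma$ and put $J = (x, y, z^2)$. The Poisson bracket makes $I/I^2$ a bundle of Lie algebras. Its derived algebra is $J/I^2$, on which $z$ acts with eigenvectors $x$, $y$ and eigenvalues $\pm 1$. So $J$ does not depend on the coordinates, and the generator $z$ of $I/J$ depends only on which of the two eigenlines is called $x$. This amounts to choosing an end of the exceptional chain in the minimal resolution.

We say that $\Sigma$ is {\em oriented} if an end has been chosen continuously over a Zariski open dense subset of $\Sigma$. The chain then defines distinct prime divisors $F_1, ..., F_{k-1}$ over $Y$, with
$$\ord_{F_j}(x) = j, \:\:\: \ord_{F_j}(y) = k - j, \:\:\: \ord_{F_j}(z) = 1.$$
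A function $h \in \Gamma(Y, I)$ is called a {\em Hamiltonian for} $\Sigma$ if $h \equiv z$ mod $J$ at general points of $\Sigma$. Equivalently, $\ord_{F_j}(h - z) \ge 2$ for one, and then for every, $j$ with $2 \le j \le k - 2$.}
\end{Paragraph}

\begin{Prop}\label{extension}
Assume that $\Sigma$ is oriented, and that some crepant model $V$ of $Y$ has a closed $A_{m-1}$-stratum $\Sigma_V$ which dominates $\Sigma$, where $m \ge 4$. Then there is a Hamiltonian for $\Sigma$.
\end{Prop}

{\em Proof}. (1): We first blow up $\Sigma_V$. By \ref{facts}, (iii), $\Sigma_V$ is the common center of a string $F_{i+1}, ..., F_{i+m-1}$ with $0 \le i \le k - m$. Put $E_j = F_{i+j}$. Over a general point of $\Sigma$, the functions $x' = x/z^i$, $y' = y/z^{k-m-i}$ and $z$ are coordinates transversal to $\Sigma_V$, and
$$x'y' = z^m, \:\:\:\: \omega = dz \wedge \frac{dx'}{x'} + \omega_{st}.$$
Now apply \ref{oriented} to $\Sigma_V \subset V$, with the orientation given by $E_1$. Since $\Sigma_V$ is a closed stratum, we get a generator of the corresponding line bundle $I/J$ at {\em every} point of $\Sigma_V$. By the formulas above it agrees generically with $z$, and we denote it by the same letter.

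Let $V_1 \to V$ be the blow-up of $\Sigma_V$. It is crepant, and its exceptional Cartier divisor is $D = E_1 + E_{m-1}$. In the chart with coordinates $x'/z$, $y'/z$, $z$ we have $D = \{z = 0\}$, and we see that $\Sigma_1 = E_1 \cap E_{m-1} \cong \Sigma_V$ is a closed $A_{m-3}$-stratum. Moreover,
\begin{equation}\label{trivial}
z \mbox{ is a nowhere vanishing section of } \cO(-D)\vert_{\Sigma_1}.
\end{equation}
We replace $V_1$ by a small $\bQ$-factorialization. This changes nothing near $\Sigma_1$, where $V_1$ has quotient singularities.

(2): We next make $-D$ nef. Choose $h_0 \in \Gamma(Y, I)$ with $\ord_{E_2}(h_0) = 1$. Then $\Delta_1 = \mathrm{div}(h_0) - D$ is an effective divisor on $V_1$ which does not contain $\Sigma_1$. For small $\epsilon > 0$ the pair $(V_1, \epsilon\Delta_1)$ is klt, and $K_{V_1} + \epsilon\Delta_1 \sim_{\bQ} -\epsilon D$. By [\cite{BCHM}, Corollary 1.4.2], a minimal model program with scaling
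$$V_1 \dashrightarrow V_2 \dashrightarrow \cdots \dashrightarrow V_s$$
over $Y$ ends with a crepant model on which $-D_s$ is nef over $Y$. Here $D_t$ and $\Delta_t$ denote the push-forwards of $D$ and $\Delta_1$ to $V_t$.

We claim that each $V_1 \dashrightarrow V_t$ is an open immersion near $\Sigma_1$. Assume this for some $t < s$. The image $\Sigma_t$ of $\Sigma_1$ is proper over $Y$, so it is a closed $A_{m-3}$-stratum of $V_t$. Let $\phi$ be the next contraction. As $D_t$ is $\phi$-ample, (\ref{trivial}) shows that $\phi\vert_{\Sigma_t}$ is finite. As $\Delta_t$ is negative on the contracted curves, it contains $\Exc(\phi)$, so $\Sigma_t \not\subset \Exc(\phi)$. Lemma \ref{untouched} gives $\Sigma_t \cap \Exc(\phi) = \emptyset$, and the claim follows for $t + 1$.

(3): Finally we extend $z$. Let $\rho: Z \to V_s$ be a projective resolution which is the minimal resolution over a neighborhood of $\Sigma_s$. Put
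$$H = E_2 + \cdots + E_{m-2}, \:\:\:\: E = E_1 + H + E_{m-1}.$$
Then $H$ is the reduced inverse image of $\Sigma_s$, and $\rho^*D_s = E$ near $H$. By (\ref{trivial}), $z$ defines a section of $\cO_Z(-E)\vert_H$. The divisor $K_Z = \mathrm{div}(\omega^n)$ is effective, exceptional over $Y$, and disjoint from $H$.

Put $\gamma_j = \min(j, m - j)$. There is a function $g \in \Gamma(Y, \cO_Y)$ with
$$\ord_{E_j}(g) = k + \gamma_j \:\:\:\: (1 \le j \le m - 1).$$
Indeed, the local analytic function $xz^{k-i} + yz^{i+m}$ has exactly these orders. Hence so does a general linear combination of generators of the ideal of $\Gamma(Y, \cO_Y)$ defined by the inequalities $\ord_{E_j} \ge k + \gamma_j$.

For a small rational number $\delta > 0$, consider the effective $\bQ$-divisor
$$\Delta = (2 - \delta(k+2))\rho^*D_s + \delta\, \mathrm{div}_Z(g).$$
Its coefficient along $E_j$ is $2 + \delta(\gamma_j - 2)$. So, in a neighborhood of $H$,
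$$\Delta = (E + H) + (1 - \delta)(E_1 + E_{m-1}) + \delta D',$$
where $D'$ is effective, independent of $\delta$, and contains neither $E_1$ nor $E_{m-1}$. In this neighborhood $E_1$ and $E_{m-1}$ are smooth and disjoint, so $(Z, E_1 + E_{m-1} + \delta D')$ is plt there for small $\delta$. Therefore the multiplier ideal $\mathcal{J}(\Delta)$ equals $\cO_Z(-E-H)$ near $H$. Putting $\mathcal{F} = \cO_Z(K_Z) \otimes \mathcal{J}(\Delta)$, we have $\mathcal{F}(H) \subset \cO_Z(K_Z)$ and an exact sequence
$$0 \to \mathcal{F} \to \mathcal{F}(H) \to \cO_Z(-E)\vert_H \to 0.$$
Since $-\Delta$ is nef over $Y$, the map $Z \to Y$ is birational and $Y$ is affine, the relative Nadel vanishing theorem [\cite{La}, Chapter 9] gives $H^1(Z, \mathcal{F}) = 0$. Thus $z$ lifts to an element
$$h \in \Gamma(Z, \mathcal{F}(H)) \subset \Gamma(Z, \cO_Z(K_Z)) = \Gamma(Y, \cO_Y).$$
It satisfies $\ord_{E_2}(h - z) \ge 2$. As $E_2 = F_{i+2}$ and $2 \le i + 2 \le k - 2$, it is a Hamiltonian for $\Sigma$. $\square$

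\begin{Prop}\label{hartogs}
Assume that $\Sigma$ is oriented. Let $Q \subset Y$ be a closed subset of codimension $\ge 5$. If every affine open subset $U \subset Y - Q$ meeting $\Sigma$ carries a Hamiltonian for $\Sigma \cap U$, then $Y$ carries a Hamiltonian for $\Sigma$.
\end{Prop}

{\em Proof}. By [\cite{BCHM}, Corollary 1.4.3] and passage to an ample model, there is a crepant model $\rho: V \to Y$ whose only exceptional divisor is $F = F_2$, and on which $-F$ is $\bQ$-Cartier and $\rho$-ample. The sheaves $\cO_V(-F)$ and $\cO_V(-2F)$ are Cohen--Macaulay [\cite{KM}, Corollary 5.25]. So their quotient $\mathcal{N}$ is a Cohen--Macaulay sheaf with support $F$.

The given Hamiltonians define local sections of $\mathcal{N}$. They agree at the generic point of $F$, so they glue to a section over $F - \rho^{-1}(Q)$. By Lemma \ref{codim}, the set $F \cap \rho^{-1}(Q)$ has codimension $\ge 2$ in $F$, and the section extends to all of $F$. The Kawamata--Viehweg vanishing theorem for $\bQ$-Cartier Weil divisors [\cite{KMM}, Theorem 1-2-5] gives $H^1(V, \cO_V(-2F)) = 0$. Hence the section lifts to $\Gamma(V, \cO_V(-F)) \subset \Gamma(Y, \cO_Y)$. Any lift is a Hamiltonian for $\Sigma$. $\square$

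\section{} The aim of this section is Theorem \ref{reflection}, which embeds a symplectic reflection in a torus. Since the reflection is not assumed to lift to a symplectic resolution, we work with an equivariant terminalization, whose singularities are controlled in Lemma \ref{four}.

We use the following theorem of Xu and Zhuang [\cite{XZ}, Theorem 1.2]: the completion of a symplectic variety at a point is isomorphic to the completion of a conical symplectic variety at its center. The isomorphism can be taken to respect the forms, since they also show that the symplectic form on a germ is unique up to isomorphism. The next lemma adds a group action and a resolution to this statement. Algebraizing a resolution by means of the $\bC^*$-action is an idea from the work of Kaledin and Namikawa (cf. the appendix of \cite{Na1}).

\begin{Lem}\label{cone}
Let $V$ be a symplectic variety with a projective symplectic resolution $\tilde{V}$. Let $v \in V$, and let a finite group $G$ act on $\hat{\cO}_{V,v}$ preserving $\omega$.

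(1) There are a conical symplectic variety $C$, a homomorphism $G \to \Aut(C)$ and a $G$-equivariant symplectic isomorphism $\hat{\cO}_{V,v} \cong \hat{\cO}_{C,0}$. Over this ring, $\tilde{V}$ coincides with a projective symplectic resolution of $C$.

(2) Suppose that $G$ acts trivially on a $2j$-dimensional symplectic subspace of the tangent space at $v$ to the leaf through $v$. Then $C = \bC^{2j} \times C'$, where $G$ acts trivially on the first factor and $C'$ is a conical symplectic variety with a projective symplectic resolution.
\end{Lem}

{\em Proof}. (1): Put $\hat{\cO} = \hat{\cO}_{V,v}$, with maximal ideal $\fm$. The automorphisms of $\hat{\cO}$ which multiply $\omega$ by a constant form a pro-algebraic group, and those acting trivially on $\fm/\fm^2$ form a pro-unipotent normal subgroup. By Mostow's theorem, applied to its algebraic quotients, this group has a maximal reductive subgroup $L \supset G$, and every reductive subgroup is conjugate into $L$. So by \cite{XZ} a maximal torus $T$ of $L$ has a cocharacter with positive weights on $\fm/\fm^2$ and on $\omega$. Take the sum of its finitely many conjugates under $N_L(T)$. The sum again has positive weights, and it is central in $L = L^0 \cdot N_L(T)$. Its eigenvectors in $\hat{\cO}$ span a $G$-stable graded ring with completion $\hat{\cO}$. Let $C$ be the spectrum of this ring, and $e$ its Euler vector field.

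Let $M \to \mathrm{Spec}\, \hat{\cO}$ be the base change of $\tilde{V}$. The $1$-form $e \rfloor \omega$ is regular on a $\bC^*$-equivariant resolution of $C$, hence also on $M$. As $\omega$ is nondegenerate on $M$, the field $e$ lifts to $M$. As $H^1(M, \cO_M) = 0$, it lifts further to a relatively very ample line bundle $\mathcal{L}$. The finite $\hat{\cO}$-module $N = \Gamma(M, \mathcal{L})$ has an eigenvector $s \ne 0$ for $e$, because the eigenvalues on $\fm^iN/\fm^{i+1}N$ tend to infinity with $i$. Then $s^{-1}N$ is an $e$-stable fractional ideal whose blow-up is $M$.

An $e$-stable ideal of $\hat{\cO}$ is generated by homogeneous elements. Applying this first to $\{r \: \vert \: rs^{-1}N \subset \hat{\cO}\}$, we find a homogeneous $r \ne 0$ such that $rs^{-1}N$ is the completion of a homogeneous ideal on $C$. The blow-up of $C$ along this ideal is smooth and crepant near the fiber over $0$. By the $\bC^*$-action it is so everywhere.

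(2): By induction it is enough to treat $j = 1$. There are $G$-invariant homogeneous functions $f$, $g$ of positive degree on $C$ with $\{f, g\}(0) = 1$. By homogeneity $\{f, g\} = 1$. The derivations $\{f, \cdot\}$ and $\{g, \cdot\}$ commute and have negative degree, so they are locally nilpotent. Hence $\Gamma(C, \cO_C) = \bC[f, g] \otimes R'$, where $R'$ is their common kernel. Put $C' = \mathrm{Spec}\, R'$. If $\tilde{C}$ is a projective symplectic resolution of $C$, then a general fiber of $(f, g): \tilde{C} \to \bC^2$ is one of $C'$. $\square$
\vspace{0.2cm}

In the rest of this section $X$ is a conical symplectic variety of dimension $2n$ with a projective symplectic resolution, and $a \in \Aut(X)$ has finite order $m \ge 5$. The equivariant minimal model program (\cite{BCHM}, \cite{Pr}), applied to an equivariant resolution, gives an $\langle a \rangle$-equivariant terminal crepant model $X' \to X$ on which every $a$-invariant Weil divisor is $\bQ$-Cartier.

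\begin{Lem}\label{four}
Let $W' \subset X'$ be an irreducible component of the fixed locus of $a$, of codimension $2$. Then $W' \cap \Sing(X')$ has codimension $\ge 5$ in $X'$.
\end{Lem}

{\em Proof}. Otherwise $W'$ contains a component $P$ of $\Sing(X')$ of codimension $4$. Let $v \in P$ be a general point, and let $\tilde{X} \to X'$ be a small projective $\bQ$-factorialization. Since one $\bQ$-factorial terminal crepant model of the conical variety $X$ is smooth, all of them are [\cite{Na1}, Corollary 31]. So $\tilde{X}$ is smooth.

By Lemma \ref{cone}, the completion of $X'$ at $v$ is $a$-equivariantly that of $\bC^{2n-4} \times C'$, where $C'$ is a $4$-dimensional isolated terminal singularity with a projective symplectic resolution. By Wierzba and Wi\'{s}niewski \cite{WW}, a small contraction of a symplectic $4$-fold is locally the contraction of the zero section of $T^*\bP^2$. So the completion has exactly two projective symplectic resolutions. They are related by the Mukai flop, and their fibers over $v$ are dual projective planes.

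We claim that $a$ does not exchange them. If it does, then $m$ is even and $a^2$ acts on both. The eigenvalues of $a^2$ normal to $W'$ are $\xi^{\pm 1}$, where $\xi$ has order $m/2 \ge 3$. The strict transform of $W'$ meets the plane $\bP^2$ over $v$. As this plane is Lagrangian in $T^*\bP^2$, the eigenvalues of $a^2$ on its tangent space at a point of the intersection are $1$ and $\xi$, after replacing $\xi$ by $\xi^{-1}$ if necessary. Thus $a^2$ acts on the plane by $\mathrm{diag}(1, 1, \xi)$ and on the dual plane by $\mathrm{diag}(1, 1, \xi^{-1})$. These elements are not conjugate in $PGL(3, \bC)$. But $a$ gives an $a^2$-equivariant isomorphism between the two planes, a contradiction.

So $a$ acts on $\tilde{X}$ over the completion at $v$. Take a divisor $D$ on $X'$ whose strict transform on $\tilde{X}$ is ample over $X'$. The strict transform of each $a^i(D)$ is positive on the curves over $v$. Hence the invariant divisor $\sum_{i=1}^{m} a^i(D)$ is not $\bQ$-Cartier. This contradicts the choice of $X'$. $\square$

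\begin{Thm}\label{reflection}
Let $G \subset \Aut(X)$ be a finite abelian group containing $a$, and let $\mathcal{G}$ be the identity component of its centralizer. Let $W$ be a $G$-stable irreducible component of the fixed locus $X^a$, of codimension $2$. Then every maximal torus of $\mathcal{G}$ has a $1$-dimensional subtorus which contains $a$ and fixes $W$ pointwise.
\end{Thm}

{\em Proof}. Put $Y = X/\langle a \rangle$, and let $\Sigma \subset Y$ be the image of $W$. At a general point $w \in W$ write $X$ as $\bC^2/\Gamma \times \bC^{2n-2}$, where $\Gamma$ may be trivial. The lifts of the powers of $a$ to the germ $(\bC^{2n}, 0)$ form a finite group $\Gamma'$ with $\Gamma'/\Gamma \cong \bZ/m$. It fixes the inverse image of $W$ pointwise, so after linearization $\Gamma' \subset SL(2, \bC)$. The abelianization of a non-cyclic finite subgroup of $SL(2, \bC)$ has order at most $4$. Since $m \ge 5$, the group $\Gamma'$ is cyclic, and $\Sigma$ is of type $A_{k-1}$ with $k = m\vert\Gamma\vert$.

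Let $u_1$, $u_2$ be eigen-coordinates for $\Gamma'$ on $\bC^2$. Then $a$ multiplies the local functions $u_1^{\vert\Gamma\vert}$ and $u_2^{\vert\Gamma\vert}$ on $X$ by $\zeta$ and $\zeta^{-1}$, where $\zeta$ is a primitive $m$-th root of unity. As $\zeta \ne \zeta^{-1}$, this distinguishes the two coordinates. So $\Sigma$ has an orientation, which is preserved by $G$ and by the conical action.

Over a neighborhood of $w$, the model $X'$ is the minimal resolution, and $a$ acts through the torus of this toric surface. Hence the fixed locus of $a$ in $X'$ has a component $W'$ of codimension $2$ dominating $W$. Let $Q \subset Y$ be the image of $W' \cap \Sing(X')$. It has codimension $\ge 5$ by Lemma \ref{four}. Over $Y - Q$, the image of $W'$ is a closed $A_{m-1}$-stratum of the crepant model $X'/\langle a \rangle$ of $Y$. By Propositions \ref{extension} and \ref{hartogs} there is a Hamiltonian $h$ for $\Sigma$.

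For $g \in G$ and $t \in \bC^*$, the functions $g^*h$ and $t^{-l}t^*h$ are again Hamiltonians for $\Sigma$. Averaging over $G$ and over $\vert t \vert = 1$, we may assume that $h$ is $G$-invariant and homogeneous of degree $l$. Then the vector field $\{h, \cdot\}$ on $X$ belongs to the Lie algebra of $\mathcal{G}$. In the chart at $w$ we have
$$h \equiv c\, u_1u_2 \:\:\: \mathrm{mod} \: (u_1, u_2)^3$$
with a constant $c \ne 0$. So this vector field vanishes along $W$, and its action on the jets at $w$ is not nilpotent. Consequently the subgroup $K \subset \mathcal{G}$ fixing $W$ pointwise contains a $1$-dimensional torus $S$.

The lifts of the elements of $S \cdot \langle a \rangle$ to the chart form a reductive group, which we again linearize as a subgroup of $SL(2, \bC)$. Its identity component is a maximal torus of $SL(2, \bC)$. A lift of $a$ centralizes this torus, hence belongs to it. Therefore $a \in S$.

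Finally, $\mathcal{G}$ is connected and commutes with $a$, so it preserves $W$. Thus every $\mathcal{G}$-conjugate of $S$ contains $a$ and fixes $W$ pointwise. Any maximal torus of $\mathcal{G}$ contains such a conjugate. $\square$

\section{} In this section we show that each of the conditions (b) and (c) of Theorem \ref{main} produces a fixed point. Part (1) of the next lemma is known from the work of Haution \cite{Ha} and of Koll\'{a}r and Zhuang \cite{KZ}. We give a proof because part (2) requires a refinement of it.

\begin{Lem}\label{euler}
Let $p$ be an odd prime. Let $G = (\bZ/p)^r$, $r \ge 1$, act on a smooth projective variety $F$ of dimension $f$ with $\chi(\cO_F) = 1$.

(1) If $f < p - 1$, then $G$ has a fixed point.

(2) If $G$ acts effectively on every $G$-stable irreducible closed subvariety of $F$, then
$$r \le f + \frac{f}{p-1} - (p - 2).$$
\end{Lem}

{\em Proof}. Let $\Lambda$ be the representation ring of $G$ modulo $p$. For any basis $\chi_1, ..., \chi_r$ of the character group we have
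$$\Lambda = \mathbf{F}_p[x_1, ..., x_r]/(x_1^p, ..., x_r^p), \:\:\:\: x_i = \chi_i - 1.$$
Let $\fm$ be its maximal ideal, and put $\fm^j = \Lambda$ for $j \le 0$. A representation induced from a proper subgroup lies in $\fm^{p-1}$, because $1 + \chi + \cdots + \chi^{p-1} = (\chi - 1)^{p-1}$ in $\Lambda$.

For a projective $G$-variety $P$, let $J_d(P) \subset \Lambda$ be the ideal spanned by the equivariant Euler characteristics $\chi_G(\mathcal{F})$ of the equivariant coherent sheaves with support of dimension $\le d$. Modulo $J_{d-1}(P)$ it is spanned by sheaves on reduced subschemes $V \subset P$ of dimension $d$ whose components are permuted transitively. Take such a sheaf $\mathcal{F}$, and let $K \subset G$ be the subgroup acting trivially on $V$. If a character $\chi$ is trivial on $K$, then $V$ has an invertible rational function of weight $\chi$. So $\mathcal{F}$ and $\mathcal{F} \otimes \chi$ are generically isomorphic, and
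\begin{equation}\label{drop}
(\chi - 1)\chi_G(\mathcal{F}) \in J_{d-1}(P).
\end{equation}

Let $p^c$ be the smallest index of the stabilizer of a point of $P$. We prove by induction on $d$ that
\begin{equation}\label{order}
J_d(P) \subset \fm^{(p-1)c - d}.
\end{equation}
With $\mathcal{F}$ and $K$ as above, choose the basis so that $\chi_1, ..., \chi_c$ are trivial on $K$. Suppose that $\chi_G(\mathcal{F}) \ne 0$, and let $\alpha$ be its homogeneous part of lowest degree $j$. If $x_i\alpha \ne 0$ for some $i \le c$, then (\ref{drop}) and the induction hypothesis give $j + 1 \ge (p-1)c - (d - 1)$. Otherwise $\alpha$ is divisible by $(x_1 \cdots x_c)^{p-1}$, and $j \ge (p-1)c$. This proves (\ref{order}).

(1): Since $\chi(\cO_F) = 1$, we have $J_f(F) = \Lambda$. So $(p-1)c \le f$ by (\ref{order}), and $c = 0$.

(2): Write $J_d = J_d(F)$. If $V$ is irreducible, then $K$ is trivial, and (\ref{drop}) holds for all $\chi$. If $V$ is reducible, then $\chi_G(\mathcal{F})$ is, modulo $J_{d-1}$, induced from the stabilizer of a component. Therefore $\fm J_d \subset J_{d-1} + \fm^{p-1}$ for all $d$, and
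$$\fm^{p-2} = \fm^{p-2}J_f \subset J_{f-(p-2)} + \fm^{p-1}.$$
As $\fm^{p-2} \ne \fm^{p-1}$, the least $d$ with $J_d \not\subset \fm^{p-1}$ satisfies $d \le f - (p-2)$. For this $d$ there is an irreducible $V$ of dimension $d$ carrying a sheaf with $\chi_G(\mathcal{F}) \notin \fm^{p-1}$. Let $\tilde{V} \to V$ be an equivariant resolution. Pulling back $\mathcal{F}$ changes $\chi_G(\mathcal{F})$ by an element of $J_{d-1}$, so $J_d(\tilde{V}) \not\subset \fm^{p-1}$. By (\ref{order}), some point of $\tilde{V}$ has a stabilizer of index $p^c$ with $(p-1)c \le d + p - 2 \le f$. This stabilizer acts effectively on the tangent space, so $r - c \le d$. The bounds for $c$ and $d$ give the result. $\square$

\begin{Paragraph}\label{source} {\rm {\bf The attracting component}.

Let $X$ be a conical symplectic variety of dimension $2n > 0$, and let $Z \to X$ be a $\bC^*$-equivariant projective resolution. Denote by $F(Z)$ the component of $Z^{\bC^*}$ which contains the limit, as $t \to 0$, of a general point. It is smooth and projective, and it is stable under all automorphisms of $Z$ commuting with $\bC^*$. The variety $(X - \{0\})/\bC^*$ is log Fano \cite{Ko}, hence rationally connected \cite{Zh}, and it dominates $F(Z)$. So $\chi(\cO_{F(Z)}) = 1$. We have $\dim F(Z) \le 2n - 1$. If $Z$ is symplectic, then $F(Z)$ is isotropic because $l > 0$, and $\dim F(Z) \le n$.

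We write $\hat{X} \to X$ for the functorial resolution of \cite{Te}. Algebraic group actions lift to it, and it is compatible with completions and with products by smooth varieties.}
\end{Paragraph}

\begin{Prop}\label{fixed}
Let $X$ be a conical symplectic variety of dimension $2n$. Let $p$ be an odd prime, and let $G \subset \Aut(X)$ be isomorphic to $(\bZ/p)^r$.

(1) If $p > 2n$, then $G$ has a fixed point on $\hat{X}$.

(2) Suppose that $G$ acts on a projective symplectic resolution $\tilde{X}$, that $r \ge n$, and that $(p-1)(p-2) > n$. Then $G$ has a fixed point on $\tilde{X}$.
\end{Prop}

{\em Proof}. (1): Apply Lemma \ref{euler}, (1) to $F(\hat{X})$.

(2): We use induction on $n$, allowing the trivial case $n = 0$. Let $n > 0$. Since
$$n + \frac{n}{p-1} - (p-2) < n \le r,$$
Lemma \ref{euler}, (2) for $F(\tilde{X})$ shows that some $g \ne 1$ in $G$ acts trivially on a $G$-stable irreducible subvariety. The connected component $M$ of $\tilde{X}^g$ containing this subvariety is $G$-stable. It is a $\bC^*$-stable symplectic submanifold, say of dimension $2n' < 2n$. By \ref{facts}, (iv), the map $M \to X$ is generically finite onto its image. So its Stein factorization exhibits $M$ as a projective symplectic resolution of a conical symplectic variety. The kernel of the $G$-action on $M$ acts effectively on a symplectic normal space, so it has rank $\le n - n'$. The quotient of $G$ by this kernel has rank $\ge n'$, and it fixes a point of $M$ by induction. $\square$

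\section{} We now prove the main theorem and discuss its sharpness. The induction needs one property of toric hyperk\"{a}hler varieties.

\begin{Lem}\label{mirror}
Let $A$ be unimodular and let $m \ge 2$. The $m$-torsion subgroup of $T^n$ is generated by elements $a_1, ..., a_n$ of order $m$ such that the fixed locus of each $a_i$ in $Y(A,0)$ has exactly one branch of codimension $2$ at the center.
\end{Lem}

{\em Proof}. Regard the rows $\mathbf{b}_1, ..., \mathbf{b}_N$ of $B$ as cocharacters of $T^n$. The variety $Y(A,0)$ has a stratification indexed by the linear subspaces spanned by subsets of these vectors (cf. \cite{BD}, [\cite{PW}, \S 2]). A subspace of dimension $j$ gives a stratum of codimension $2j$ whose closure is an irreducible cone. The stabilizer of each point of this stratum is the subtorus generated by the $\mathbf{b}_i$ in the subspace.

By unimodularity we may assume that $\mathbf{b}_1, ..., \mathbf{b}_n$ form a basis of the cocharacter lattice. Put $a_i = \mathbf{b}_i(e^{2\pi\sqrt{-1}/m})$. Again by unimodularity, two non-parallel rows are part of a basis, so the corresponding $1$-dimensional tori meet trivially. Hence $a_i$ fixes exactly one stratum of codimension $2$. $\square$

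\begin{Thm}\label{main}
Suppose that the $2n$-dimensional conical symplectic variety $X$ has a projective symplectic resolution, and let $G \subset \Aut(X)$ be a subgroup isomorphic to $(\bZ/m)^n$ with $m \ge 5$. Assume one of the following.

(a) $G$ fixes a point on some $G$-equivariant resolution of $X$, not necessarily a symplectic one.

(b) $m$ is a prime and $m > 2n$.

(c) $m$ is a prime, $(m-1)(m-2) > n$, and the $G$-action lifts to a projective symplectic resolution.

Then $G$ is the $m$-torsion subgroup of an $n$-dimensional torus $T^n \subset \Aut(X)$. In particular, $X$ is a toric hyperk\"{a}hler variety $Y(A,0)$ with $A$ unimodular, as in {\rm (N)}.
\end{Thm}

{\em Proof}. By Proposition \ref{fixed} we may assume (a). Let $T$ be a maximal torus of the centralizer of $G$ in $\Aut(X)$. We argue by induction on $n$. For $n = 1$, apply Theorem \ref{reflection} to a generator of $G$ and $W = \{0\}$. From now on let $n \ge 2$.

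Let $\hat{X}^0 \subset \hat{X}$ be the inverse image of $X - \{0\}$. The geometric quotient $P = \hat{X}^0/\bC^*$ is a projective variety on which $G$ and $T$ act. We use the going-down theorem of Koll\'{a}r and Szab\'{o} [\cite{RY}, Proposition A.2]: if a finite abelian group fixes a smooth point of a variety, then it fixes a point of any proper variety receiving an equivariant rational map from that variety. In particular, $G$ has a fixed point on $P$.

\vspace{0.1cm}
{\em Claim}. If $x \in X - \{0\}$ is the image of a point $\hat{x} \in \hat{X}^0$ whose class in $P$ is $G$-fixed, then the stabilizer $T_x$ has dimension $\ge n - 1$.
\vspace{0.1cm}

Indeed, $G$ acts on the orbit $\bC^*\hat{x}$ through a character. The kernel of this character contains a subgroup $G' \cong (\bZ/m)^{n-1}$. The group $G'$ fixes pointwise the curve $\bC^*x$, which lies in the leaf through $x$. So its fixed subspace in the tangent space of the leaf is nonzero, and this subspace is symplectic. By Lemma \ref{cone}, the completion of $X$ at $x$ is $G'$-equivariantly that of $\bC^2 \times C'$. Here $C'$ is a conical symplectic variety of dimension $2n - 2$ with a projective symplectic resolution, and $G' \subset \Aut(C')$. By functoriality, $\hat{x}$ gives a $G'$-fixed point on the functorial resolution of $C'$.

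The induction hypothesis and Lemma \ref{mirror} now apply to $C'$. They give generators $a_1, ..., a_{n-1}$ of $G'$, of order $m$, such that $X^{a_i}$ has exactly one irreducible component $W_i$ of codimension $2$ through $x$. Since $W_i$ is $\bC^*$-stable and $G$ preserves $\bC^*x$, the uniqueness shows that $W_i$ is $G$-stable. By Theorem \ref{reflection} there is a subtorus $S_i \subset T$ which contains $a_i$ and fixes $W_i$ pointwise. The torus generated by the $S_i$ fixes $x$ and contains $G'$, so it has dimension $\ge n - 1$. This proves the claim.

In particular $T$ is nontrivial. We next choose $x$ as in the claim so that $T$ moves it. Let $\lambda$ be a nontrivial cocharacter of $T$. Take nonzero homogeneous generators $f_j$ of $R$, of degree $d_j > 0$, with $f_j(\lambda(t)y) = t^{w_j}f_j(y)$. After inverting $\lambda$ if necessary, we have $w := \min_j w_j/d_j < 0$. Sending $y$ to $\lim_{t \to 0}\lambda(t)y$ defines a $G$-equivariant rational map $P \dashrightarrow P$. By going-down, the closure of its image contains a $G$-fixed point. On this closure $f_j$ vanishes whenever $w_j/d_j > w$. So for a corresponding point $x \in X - \{0\}$ there is some $j$ with $f_j(x) \ne 0$ and $w_j = wd_j \ne 0$. Thus $\lambda$ moves $x$, and
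$$\dim T \ge \dim T_x + 1 \ge n.$$

The orbits of the Hamiltonian torus $T$ in $X_{reg}$ are isotropic, so $\dim T = n$, and (N) applies. In particular, a general fiber of the homogeneous moment map is a single free $T$-orbit. An element $g \in G$ commutes with $T$ and preserves this moment map. So it acts on a general fiber as an $m$-torsion element of $T$. There are only finitely many such elements and $X$ is irreducible, so $g$ is one of them. Comparing orders, we see that $G$ is the whole $m$-torsion subgroup of $T$. $\square$

\begin{Rem}\label{direct} {\rm
The proof is shorter if $G$ acts on a projective symplectic resolution $\tilde{X}$ with a fixed point $x$, as it does in case (c). The weights of $G$ on $T_x\tilde{X}$ are then $\chi_1^{\pm 1}, ..., \chi_n^{\pm 1}$ for a basis $\chi_i$ of the character group. Let $a_1, ..., a_n$ be the dual basis of $G$. The component of $\tilde{X}^{a_i}$ through $x$ is $G$-stable and has codimension $2$, and so does its image in $X$ by \ref{facts}, (iv). In the proof of Theorem \ref{reflection} we can apply Proposition \ref{extension} directly to $\tilde{X}/\langle a_i \rangle$. This gives $G \subset T$ without Proposition \ref{hartogs} or Lemmas \ref{cone} and \ref{four}.}
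\end{Rem}

\begin{Cor}\label{allm}
Let $X$ be as in Theorem \ref{main}. Suppose that $\Aut(X)$ contains $(\bZ/m)^n$ for one positive integer $m$ which does not divide
$$12 \prod_{p \: \mathrm{prime}} p^{\lfloor (2n-1)/(p-1) \rfloor}.$$
Then $X$ is isomorphic to $Y(A,0)$ for some unimodular $A$.
\end{Cor}

{\em Proof}. There is a prime power $p^e$ dividing $m$ such that $p^{e-c} \ge 5$, where $c = \lfloor (2n-1)/(p-1) \rfloor$. By [\cite{KZ}, \S 3], an abelian $p$-group acting on a smooth projective variety of dimension $f$ with $\chi(\cO) = 1$ has a subgroup of index $\le p^{f/(p-1)}$ with a fixed point. Apply this to $(\bZ/p^e)^n$ and $F(\hat{X})$. The resulting subgroup contains all $p^c$-th powers, which form a group $(\bZ/p^{e-c})^n$ satisfying (a). $\square$

\begin{Cor}\label{local}
Let $v$ be a point of a $2n$-dimensional symplectic variety $V$ with a projective symplectic resolution, and let $p \ge 5$ be a prime with $p > 2n$. Then $(\bZ/p)^n$ acts effectively and symplectically on $\hat{\cO}_{V,v}$ if and only if this ring is, symplectically, the completion at the center of some $Y(A,0)$ with $A$ unimodular.
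\end{Cor}

{\em Proof}. Given the action, combine Lemma \ref{cone} with Theorem \ref{main}, (b). For the converse, take the $p$-torsion subgroup of $T^n$. $\square$

\begin{Rem}\label{sharp} {\rm
Theorems \ref{reflection} and \ref{main} fail for $m = 2, 3, 4$ in every dimension. Let $\Gamma \subset \Gamma' \subset SL(2, \bC)$ be finite groups with $\Gamma$ normal and $\Gamma'/\Gamma \cong \bZ/m$. Then $G = \Gamma'/\Gamma \times (\bZ/m)^{n-1}$ acts on $X = \bC^2/\Gamma \times \bC^{2n-2}$ and on its minimal resolution.

For $m = 2, 3$, let $\Gamma$ be the quaternion group of order $8$, and let $\Gamma'$ be the binary dihedral group of order $16$ or the binary tetrahedral group. Then $G$ has a fixed point on the central exceptional curve, so (a) holds. But $X$ has $D_4$-singularities in codimension $2$, so it is not toric hyperk\"{a}hler (cf. [\cite{Na3}, Corollary 2.5]). For $m = 4$, let $\Gamma = \bZ/3$, and let $\Gamma'$ be the binary dihedral group of order $12$. A generator of $\Gamma'/\Gamma$ exchanges the two exceptional curves and fixes their common point. So (a) holds, but $G$ is not contained in any connected group of automorphisms.

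Theorem \ref{reflection} also needs the symplectic resolution. For $m \ge 5$, let $X$ be the quotient of $T^*\bC^2$ by the dihedral group $G(m,m,2)$. The matrix $\mathrm{diag}(e^{2\pi\sqrt{-1}/m}, 1)$ induces an automorphism of order $m$ which fixes a surface. The Lie algebra of $\Aut(X)$ is $R_2 \cong \mathfrak{sl}_2$, and a maximal torus fixes only the center of $X$. $\square$}
\end{Rem}

The last example does not contradict Theorem \ref{main} without a resolution, since its group has rank $1 < n$. Likewise, $(\bZ/p)^2 \subset PGL(p, \bC)$ can act on $T^*\bP^{p-1}$ without a fixed point, but its rank is less than $n = p - 1$ for $p \ge 5$. We have not been able to settle the following.

\begin{Que}\label{question}
Let $X$ be any conical symplectic variety of dimension $2n$, and let $m \ge 5$. Is every subgroup of $\Aut(X)$ isomorphic to $(\bZ/m)^n$ contained in a torus?
\end{Que}

\end{document}
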